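\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{question}[propo]{Question}
\newtheorem*{theor*}{Theorem}

\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\newtheorem{examp}[propo]{Example}

\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ie}{\mathfrak{e}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\EL}{E}
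\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\df}[1]{{\bf #1}}

\title{Grassmannians over integral domains and unimodular vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz determined when nonzero Pl\"ucker coordinates of rank $k$ over a principal ideal domain are the maximal minors of a matrix with unimodular columns. We extend his criterion to all domains of Krull dimension less than $k$ over which projective modules of rank $k$ with trivial determinant are free, provided that the coordinates generate an invertible ideal. The bound on the dimension is optimal. For arbitrary Pl\"ucker coordinates and $k\ge 3$ we classify the noetherian domains over which the criterion, suitably formulated, is valid. They include all Dedekind domains and $\ZZ[t]$. In rank two we obtain a criterion over every domain. Over $\ZZ[z_1,z_2,z_3]$ the problem is undecidable for all large $k$. As an application we characterize subpolygons in $\SL_k$-frieze patterns over Dedekind domains and over polynomial rings of dimension two.
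\end{abstract}

\maketitle

\section{Introduction}

A frieze with coefficients labels the edges and diagonals of a polygon by elements of a ring, subject to the Ptolemy relations. Cuntz, Holm and J\o rgensen \cite{CHJ} asked which of these labellings occur as subpolygons in Conway--Coxeter friezes and settled the case of triangles. Cuntz and Holm \cite{CH} settled all polygons. Cuntz \cite{Cu} then placed the problem on the Grassmannian $\Gr(k,n)$. Here a frieze with coefficients over a domain $R$ becomes a \df{specialization}: a nonzero family of elements $p_J\in R$, indexed by the $k$-subsets $J$ of $\{1,\ldots,n\}$, which satisfies the Pl\"ucker relations. The arithmetic part of the problem is to decide whether it has a \df{unimodular representation}, that is, a matrix in $R^{k\times n}$ with maximal minors $p_J$ such that the entries of each column generate $R$.

Let $k\ge2$, and consider the ideals
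\[ I=(p_J\mid \text{all } J),\qquad I_i=(p_J\mid i\in J),\qquad I_{ij}=(p_J\mid i,j\in J). \]

\begin{theor*}[{\cite[Thm.\ 4.6]{Cu}}]
Let $R$ be a principal ideal domain and assume that all $p_J$ are nonzero. A unimodular representation exists if and only if
\begin{enumerate}
\item $I_i=I$ for all $i$, and
\item for each maximal ideal $\mm\supseteq I$, every set $S\subseteq\{1,\ldots,n\}$ with $|S|=|\PP^{k-1}(R/\mm)|$ contains elements $i\ne j$ with $I_{ij}\subseteq \mm I$.
\end{enumerate}
\end{theor*}

The purpose of this paper is to find out how far this theorem extends. We say that $R$ has \df{property $(\mathrm F_k)$} if every finitely generated projective module $F$ of rank $k$ with $\bigwedge^kF\cong R$ is free. Dedekind domains have this property by the theorem of Steinitz, and polynomial rings over principal ideal domains by that of Quillen and Suslin, see \cite{Lam}. In our first result, $R$ need not be noetherian and some of the $p_J$ may vanish.

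\begin{theor*}[Cor.\ \ref{cor:inv}, Prop.\ \ref{prop:sharp} and \ref{prop:free}]
Let $R$ be a domain of Krull dimension less than $k$ with property $(\mathrm F_k)$. A specialization for which $I$ is invertible has a unimodular representation if and only if it satisfies \textup{(1)} and \textup{(2)}.

This statement fails for the $k$-dimensional ring $\QQ[t_1,\ldots,t_k]$, and for every domain of dimension less than $k$ without property $(\mathrm F_k)$.
\end{theor*}

In particular, the criterion applies to every specialization over every Dedekind domain. In higher dimension $I$ need not be invertible. We then replace $I_iI^{-1}$ and $I_{ij}I^{-1}$ by ideals read off from the module of integral vectors in the given subspace. This gives two conditions (C1) and (C2), see Definition \ref{def:cond}. They are necessary over every domain and agree with (1) and (2) when $I$ is invertible.

\begin{theor*}[Thm.\ \ref{thm:class}]
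Let $R$ be a noetherian domain and $k\ge 3$. Conditions \textup{(C1)} and \textup{(C2)} characterize the specializations of rank $k$ with a unimodular representation if and only if $R$ is regular of dimension at most two and has property $(\mathrm F_k)$.
\end{theor*}

This solves the problem for $k\ge3$ over $\ZZ[t]$ and over polynomial rings in two variables over a field. Rank two behaves differently. In Theorem \ref{thm:two} we give a criterion for $k=2$ which holds over every domain. It reduces to (C1) and (C2) in dimension one, for instance over all orders in number fields.

One would like to have further conditions that cover the remaining cases, at least over polynomial rings. No conditions that can be checked by an algorithm will do:

\begin{theor*}[Thm.\ \ref{thm:undec}]
For every sufficiently large $k$ there is an $n$ such that no algorithm decides whether a specialization for $\Gr(k,n)$ over $\ZZ[z_1,z_2,z_3]$ has a unimodular representation.
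\end{theor*}

If nothing is required of the columns, the existence of a matrix with prescribed maximal minors is a classical question. It was studied by Lissner \cite{Li}, Towber \cite{To}, and Lissner and Geramita \cite{LG}; Dedekind domains and the bound two on the global dimension already appear in that theory. To make the columns unimodular we follow the idea of \cite{Cu} and enlarge a lattice in a direction that is missed by all columns modulo the relevant primes. Over a principal ideal domain there are finitely many such primes. In general the direction has to be chosen along a whole hypersurface. For noetherian rings this choice is provided by a theorem of Gabber, Liu and Lorenzini \cite[Thm.\ 2.1]{GLL}. In Section \ref{sec:avoid} we prove the case we need for arbitrary commutative rings, using an induction over boundaries in the manner of Heitmann \cite{He} and of Coquand, Lombardi and Quitt\'e \cite{CLQ}.

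We return to subpolygons in Section \ref{sec:frieze}. Some borderline cases are not decided by our results:

\begin{question}
For $k\ge3$, are \textup{(1)} and \textup{(2)} sufficient over $\ZZ[t_1,\ldots,t_{k-1}]$ when $I$ is principal? Is the existence of a unimodular representation decidable over $\ZZ[z_1,z_2]$, or over $\ZZ[z_1,z_2,z_3]$ when $k=3$?
\end{question}

\section{Specializations and row modules}\label{sec:spec}

Throughout, $R$ is an integral domain with field of fractions $K$, and $2\le k\le n$. Dimension means Krull dimension; the empty space and the zero ring have dimension $-1$. Projective modules are finitely generated. An element of a projective module $F$ is \df{unimodular} if it is nonzero in $F/\mm F$ for all maximal ideals $\mm$, or equivalently, if some linear form maps it to $1$. Over a principal ideal domain these are the vectors of volume one in \cite{Cu}.

Let $\AC_{k,n}$ be the homogeneous coordinate ring of $\Gr(k,n)$ over $K$. Homomorphisms of $K$-algebras $\AC_{k,n}\to K$ correspond to decomposable vectors in $\bigwedge^kK^n$, and we work with the latter.

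\begin{defin}
A \df{specialization} of $\AC_{k,n}$ over $R$ is a nonzero vector $p=\sum_Jp_Je_J\in\bigwedge^kR^n$ that is decomposable over $K$. We call $k$ its \df{rank}. It determines the $k$-dimensional space $V=\{u\in K^n\mid u\wedge p=0\}$ and the \df{row module}
\[ U:=V\cap R^n. \]
A \df{representation} of $p$ is a matrix $X=(x_1\cdots x_n)\in R^{k\times n}$ with maximal minors $p_J$. It is \df{unimodular} if all columns $x_i$ are unimodular.
\end{defin}

Thus a representation consists of $k$ rows in $U$ whose exterior product is $p$. We exclude $p=0$ since it is represented by the matrix $(e_1\cdots e_1)$.

\begin{defin}\label{def:cond}
For a specialization $p$ and $i\ne j$, define ideals of $R$ by
\[ \ia_i:=(u_i\mid u\in U),\qquad \ia_{ij}:=(u_iv_j-u_jv_i\mid u,v\in U). \]
We consider the following conditions.
\begin{enumerate}
\item[(C1)] $\ia_i=R$ for all $i$.
\item[(C2)] For each maximal ideal $\mm\supseteq I$, every set $S\subseteq\{1,\ldots,n\}$ with $|S|=|\PP^{k-1}(R/\mm)|$ contains elements $i\ne j$ with $\ia_{ij}\subseteq\mm$.
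\end{enumerate}
\end{defin}

\begin{remar}\label{rem:fibre}
Let $\overline U$ be the image of $U$ in $(R/\mm)^n$. It has dimension at most $k$, because the $(k+1)$-minors of a matrix with rows in $U$ vanish. The $i$-th coordinate is a nonzero linear form on $\overline U$ if and only if $\ia_i\not\subseteq\mm$. The $i$-th and $j$-th coordinates are linearly independent on $\overline U$ if and only if $\ia_{ij}\not\subseteq\mm$. Note also that (C2) only concerns finite residue fields, and that it is void if $n<2^k-1$.
\end{remar}

\begin{lemma}\label{lem:local}
Let $\mm$ be a maximal ideal and $Y$ a $k\times n$ matrix with rows $r_1,\ldots,r_k$ in $U_\mm=V\cap R_\mm^n$.
\begin{enumerate}
\item[(a)] If a maximal minor of $Y$ is a unit in $R_\mm$, then $r_1,\ldots,r_k$ is a basis of $U_\mm$.
\item[(b)] If $r_1,\ldots,r_k$ is a basis of $U_\mm$, then $p=\varepsilon\, r_1\wedge\cdots\wedge r_k$ with $\varepsilon\in R_\mm$.
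\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Cramer's rule. In (b) the equation holds for some $\varepsilon\in K$. We show by descending induction on $s\le k$ that $\varepsilon$ times any $s$-minor of $Y$ lies in $R_\mm$; this is McCoy's classical argument. The case $s=k$ is clear. Assume the claim for some $s\ge 1$, and choose a set $\rho$ of $s$ rows and a set $\gamma$ of $s-1$ columns. With alternating signs, the coordinates of
\[ \sum_{i\in\rho}\pm\,\varepsilon\det(Y_{\rho\setminus \{i\},\gamma})\,r_i \]
are zero or $\pm\varepsilon$ times $s$-minors. So this vector lies in $U_\mm$, and its coefficients with respect to the basis lie in $R_\mm$. This is the claim for $s-1$. For $s=0$ we get $\varepsilon\in R_\mm$.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $p$ be a specialization.
\begin{enumerate}
\item[(a)] If $I$ is invertible, then $U$ is projective, $I_i=\ia_iI$ and $I_{ij}=\ia_{ij}I$. Hence \textup{(C1)} and \textup{(C2)} are the conditions \textup{(1)} and \textup{(2)} of the introduction.
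\item[(b)] If $R$ is regular noetherian of dimension at most two, then $U$ is projective.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $1=\sum_J s_J$ with $s_J\in p_JI^{-1}$. It suffices to prove the assertions over each ring $R'=R[1/s_J]$ with $s_J\neq 0$. We have $IR'=p_JR'$. Let $Y$ be the matrix with row space $V$ that has the identity matrix in the columns $J$. Its maximal minors are the $p_{J'}/p_J$. So its entries lie in $R'$, and its rows form a basis of $U\otimes R'$.

For $S=\{i\}$ or $S=\{i,j\}$, the maximal minors of $Y$ which involve the columns $S$ generate the same ideal as the $|S|$-minors in these columns. One inclusion is Laplace expansion, and the other follows by completing the columns $S$ with columns of the identity matrix. This gives the two formulas.

(b) The module $U$ is the kernel of the map $R^n\to\bigwedge^{k+1}R^n$, $u\mapsto u\wedge p$, and $R$ has global dimension at most two.
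\end{proof}

\begin{examp}
If $I$ is not invertible, then (1) does not imply (C1). Let $R=\QQ[s,t]$ and let $p$ be given by the minors of
\[ \begin{pmatrix} s&t&s&t\\ t&s&-t&-s\end{pmatrix}. \]
Then $I_i=(s^2-t^2,st,s^2+t^2)=I$ for all $i$. If $a$ times the first row plus $b$ times the second lies in $R^4$, then $as,at,bs,bt\in R$ and therefore $a,b\in R$. Hence $\ia_i=(s,t)$ for all $i$.
\end{examp}

\section{Avoiding submodules}\label{sec:avoid}

In this section $A$ is an arbitrary commutative ring and $\kappa(\pp)$ is the residue field of a prime $\pp$. A statement holds \df{at $\pp$} if it holds after tensoring with $\kappa(\pp)$. We write $\mathcal V(\cdot)$ and $\mathcal D(\cdot)$ for the usual closed and open subsets of $\Spec A$. We use three standard facts.

\begin{enumerate}
\item[(i)] Given pairwise disjoint closed sets $Y_1,\ldots,Y_s$ and elements $v_1,\ldots,v_s$ of a module, there is an element which agrees with $v_j$ at all points of $Y_j$, for every $j$. This is the Chinese remainder theorem.
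\item[(ii)] A closed set of dimension zero is profinite. So each of its open covers can be refined to a finite partition into closed sets.
\item[(iii)] If $X$ is closed, nonempty and of finite dimension, then the boundary in $X$ of a constructible subset has dimension less than $\dim X$. Indeed, we may assume that $X=\Spec A$. An element of a minimal prime $\pp$ is nilpotent in $A_\pp$, and hence vanishes on a neighbourhood of $\pp$. So the boundary contains no minimal prime.
\end{enumerate}

By a \df{system} we mean a finite system of inhomogeneous linear equations over $A$. The primes at which a system is solvable form a constructible set, since solvability is an equality of two ranks.

\begin{lemma}\label{lem:points}
Let $X\subseteq\Spec A$ be closed with $\dim X<m$, let $B_1,\ldots,B_r$ be systems in $m$ unknowns, and let $c_0,\ldots,c_n\in A$. Assume that at each $\pp\in X$,
\begin{enumerate}
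\item[(a)] each $B_i$ has at most one solution,
\item[(b)] at most $n$ vectors are solutions of some $B_i$,
\item[(c)] $c_0,\ldots,c_n$ are pairwise different if some $B_i$ is solvable.
\end{enumerate}
Then there is a $w\in A^m$ which does not solve any $B_i$ at any $\pp\in X$.
\end{lemma}
\begin{proof}
We use induction on $m$. There is nothing to prove if $X$ is empty, in particular if $m=0$. Otherwise, all topological notions below refer to $X$.

Let $B_{ij}$ be the system in $m-1$ unknowns obtained from $B_i$ by setting the last unknown equal to $c_j$. Let $E_i$ and $E_{ij}$ be the subsets of $X$ on which $B_i$ and $B_{ij}$ are solvable. For $\pp\in E_i$ let $b_i(\pp)$ be the solution of $B_i$. Let $G_{ih}\subseteq E_i\cap E_h$ be the set on which $b_i$ and $b_h$ have the same first $m-1$ coordinates; it is the set on which a certain system in $m+1$ unknowns is solvable. By (iii), the union $T$ of the boundaries of all $E_i$, $E_{ij}$, $G_{ih}$ is closed of dimension less than $m-1$. The systems $B_{ij}$ again satisfy (a), (b), (c). So by induction there is a $w'\in A^{m-1}$ such that the closed sets
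\[ Z_{ij}:=\{\pp\in X\mid (w',c_j)\text{ solves $B_i$ at }\pp\} \]
do not meet $T$. Put
\[ Y_i:=\{\pp\in E_i\mid b_i(\pp)\text{ begins with }w'\},\qquad Y:=\overline{Y_1\cup\cdots\cup Y_r},\qquad Z_j:=\bigcup_iZ_{ij}\subseteq Y. \]

We claim that $Z_j$ is open in $Y$. Let $\pp\in Z_{ij}$. As $\pp\notin T$, it has an open neighbourhood $N$ such that each of the above constructible sets either contains $N$ or is disjoint from $N$. In particular $N\subseteq E_{ij}$, so the last coordinate of $b_i$ is $c_j$ on $N$, and $Y_i\cap N=Z_{ij}\cap N$. For any other index $h$ there are three possibilities.
\begin{itemize}
\item If $N\cap E_h=\emptyset$, then $Y_h\cap N=\emptyset$.
\item If $N\subseteq G_{ih}$, then $Y_h\cap N=Y_i\cap N$.
\item Otherwise $\pp\in E_h\setminus G_{ih}$, so $b_h(\pp)$ does not begin with $w'$. By (a), the coefficient matrix of $B_h$ has an $m$-minor which does not vanish at $\pp$. Near $\pp$ the solution $b_h$ is thus given by Cramer's rule, and after shrinking $N$ we have $Y_h\cap N=\emptyset$.
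\end{itemize}
Hence $(Y_1\cup\cdots\cup Y_r)\cap N=Z_{ij}\cap N$. This set is closed in $N$, so it equals $Y\cap N$, and the claim follows.

By (b) and (c) we have $Z_0\cap\cdots\cap Z_n=\emptyset$. So the sets $Y\setminus Z_j$ are open and closed in $Y$ and cover it. We may therefore partition $Y$ into closed sets $Y^{(j)}$ with $Y^{(j)}\cap Z_j=\emptyset$. By (i) there is a $c\in A$ which agrees with $c_j$ on $Y^{(j)}$ for all $j$. Suppose that $w:=(w',c)$ solves $B_i$ at some $\pp\in X$. Then $\pp\in Y_i$, so $\pp\in Y^{(j)}$ for some $j$, and hence $\pp\in Z_{ij}$. This is a contradiction.
\end{proof}

\begin{propo}\label{prop:avoid}
Let $P$ be a projective $A$-module and $W_1,\ldots,W_n$ direct summands such that each $P/W_i$ has rank greater than $\dim A$ at all primes. Assume that for every maximal ideal $\mm$ with finite residue field, the images of the $W_i$ do not cover $P/\mm P$. Then there is a $v\in P$ which at every prime lies in none of the $W_i$.
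\end{propo}
\begin{proof}
We may assume that $A\ne0$. Call $v$ \emph{good} at $\pp$ if it lies in no $W_i$ at $\pp$. Since $P/W_i$ is a direct summand of a free module, lying in $W_i$ at $\pp$ is expressed by the vanishing of finitely many linear forms on $P$. In particular, the set on which $v$ is good is open.

Let $\mathfrak j$ be the ideal generated by all $a^{n!+1}-a$, $a\in A$. If $\pp\supseteq\mathfrak j$, then $A/\pp$ is a finite field. If $\pp\not\supseteq\mathfrak j$, then $A/\pp$ has more than $n$ elements. By the assumption, (i) and (ii), some $v\in P$ is good on $\mathcal V(\mathfrak j)$. The set on which it is not good is of the form $\mathcal V(\mathfrak b)$ with $\mathfrak b+\mathfrak j=A$. Choose $f\in\mathfrak j$ with $1-f\in\mathfrak b$. Then $v$ is good on $\mathcal V(f)$.

Put $m:=\dim A+1$ and let $\pp\in\mathcal D(f)$. There are $c_0,\ldots,c_n\in A$ which are pairwise different at $\pp$. There is also a linear map $\gamma:A^m\to P$ such that all the maps $A^m\to P/W_i$ are injective at $\pp$. Indeed, a vector space over $\kappa(\pp)$ is not a union of $n$ proper subspaces, so we can choose the images of the basis vectors one after another and clear denominators. Both properties persist near $\pp$. By quasi-compactness, $\mathcal D(f)=\mathcal D(f_1)\cup\cdots\cup\mathcal D(f_s)$, where on each $\mathcal D(f_l)$ one choice of $c_0,\ldots,c_n$ and one map $\gamma_l$ work at all points.

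Let $X_l:=\mathcal V(f_{l+1},\ldots,f_s)$, so that $X_0=\mathcal V(f)$ and $X_s=\Spec A$. Suppose that $v$ is good on $X_{l-1}=X_l\cap\mathcal V(f_l)$. Let $B_i$ be the system
\[ v+f_l\gamma_l(w)\in W_i \]
in the unknown vector $w$. It has no solution at the points of $X_{l-1}$, and at most one at the other points of $X_l$. Lemma \ref{lem:points} yields a $w$ such that $v+f_l\gamma_l(w)$ is good on $X_l$. After $s$ steps we obtain an element which is good everywhere.
\end{proof}

\section{Representations with unimodular vectors}\label{sec:main}

\begin{propo}\label{prop:nec}
Over any domain, a specialization with a unimodular representation satisfies \textup{(C1)} and \textup{(C2)}.
\end{propo}
\begin{proof}
Let $X=(x_1\cdots x_n)$ be a unimodular representation. Its rows lie in $U$, which gives (C1). Suppose that (C2) fails for $\mm$ and $S$. By Remark \ref{rem:fibre}, the coordinates indexed by $S$ are $|\PP^{k-1}(R/\mm)|$ pairwise independent linear forms on $\overline U$. This forces $\dim\overline U=k$. So there is a $k\times n$ matrix $Y=(y_1\cdots y_n)$ with rows in $U$ whose reductions form a basis of $\overline U$. The $y_i$ with $i\in S$ then represent all points of $\PP^{k-1}(R/\mm)$.

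By Lemma \ref{lem:local}(a), $X=MY$ for a square matrix $M$ over $R_\mm$. Some maximal minor of $Y$ is a unit in $R_\mm$, whereas $I\subseteq\mm$. Hence $M$ is singular modulo $\mm$, and its kernel modulo $\mm$ contains some $y_i$. Then $x_i=My_i$ vanishes modulo $\mm$, a contradiction.
\end{proof}

\begin{theor}\label{thm:main}
Let $R$ be a domain with property $(\mathrm F_k)$. Let $p$ be a specialization of $\AC_{k,n}$ over $R$ such that $U$ is projective and $\dim R/I\le k-2$. Then $p$ has a unimodular representation if and only if it satisfies \textup{(C1)} and \textup{(C2)}.
\end{theor}
\begin{proof}
By Proposition \ref{prop:nec} it remains to show that the conditions are sufficient. We view the projective module $P:=\Hom_R(U,R)$ as a submodule of the dual space $V^*$. It contains the coordinate functions $x_1,\ldots,x_n$. Pairing with $p\in\bigwedge^kV$ defines an alternating $k$-linear form $\Delta$ on $V^*$ with
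\[ \Delta(x_{j_1},\ldots,x_{j_k})=p_{\{j_1,\ldots,j_k\}}\qquad\text{for } j_1<\cdots<j_k. \]
The values of $\Delta$ on $P$ generate an invertible fractional ideal $\ie\cong\bigwedge^kP$ which contains $I$. Locally $\ie$ is generated by the element $\varepsilon$ of Lemma \ref{lem:local}(b). Therefore $I\subseteq\ie\subseteq R$.

By (C1), each $x_i$ is unimodular in $P$, so $P/Rx_i$ is projective of rank $k-1>\dim R/\ie$. Since $U$ is the dual of $P$, two elements $x_i,x_j$ span different lines in $P/\mm P$ if and only if $\ia_{ij}\not\subseteq\mm$. Thus, for $\mm\supseteq\ie$ with finite residue field, (C2) says that the lines spanned by the $x_i$ do not cover $P/\mm P$. We apply Proposition \ref{prop:avoid} to $P/\ie P$ over $R/\ie$. It yields a $v\in P$ such that $v$ and $x_i$ are linearly independent in $P/\mm P$ for all $i$ and all maximal ideals $\mm\supseteq\ie$. Define
\[ F:=P+\ie^{-1}v\subseteq V^*. \]

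Fix an index $i$ and a maximal ideal $\mm$. If $\mm\not\supseteq\ie$, then $F_\mm=P_\mm$. If $\mm\supseteq\ie$, then $P_\mm$ has a basis of the form $x_i,v,b_3,\ldots,b_k$, and
\[ x_i,\ \varepsilon^{-1}v,\ b_3,\ldots,b_k \]
is a basis of $F_\mm$, where $\ie_\mm=\varepsilon R_\mm$. In both cases $F_\mm$ is free of rank $k$, the vector $x_i$ belongs to a basis, and the value of $\Delta$ on a basis is a unit. As $F$ is finitely generated, it is projective. Moreover, all $x_i$ are unimodular in $F$, and $\Delta$ induces an isomorphism $\bigwedge^kF\cong R$.

By $(\mathrm F_k)$ the module $F$ has a basis, which we may scale so that $\Delta$ takes the value $1$ on it. The coordinate vectors of $x_1,\ldots,x_n$ in this basis form a unimodular representation of $p$.
\end{proof}

Property $(\mathrm F_k)$ was used only in the last step. Without it, we still obtain unimodular vectors with determinants $p_J$ in a projective module with trivial determinant.

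Since $I\neq0$, we have $\dim R/I\le\dim R-1$. So Lemma \ref{lem:proj}(a) gives:

\begin{corol}\label{cor:inv}
Let $R$ be a domain with $\dim R<k$ and property $(\mathrm F_k)$. A specialization of rank $k$ for which $I$ is invertible has a unimodular representation if and only if it satisfies \textup{(1)} and \textup{(2)}. This applies to all specializations over Dedekind domains.
\end{corol}

In rank two we need no assumption on the ring or on $U$.

\begin{theor}\label{thm:two}
Let $R$ be any domain. A specialization of $\AC_{2,n}$ over $R$ has a unimodular representation if and only if it satisfies \textup{(C1)} and there is a $u\in U$ all of whose coordinates are invertible modulo $I$. If $\dim R\le1$, this is equivalent to \textup{(C1)} and \textup{(C2)}.
\end{theor}
\begin{proof}
Put $p_{11}:=0$. If there is a unimodular representation, then (C1) holds, and after multiplying by an element of $\SL_2(R)$ its first column is $e_1$. Its second row is then $(p_{1j})_j\in I^n$, so its first row is a vector $u$ as required.

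Conversely, let $u$ be given. Choose $a\in R$ with $1-au_1\in I$ and, by (C1), an element $u'\in U$ with $u'_1=1$. Replacing $u$ by $au+(1-au_1)u'$, we may assume that $u_1=1$. The equation $u\wedge p=0$ now gives $p_{ij}=u_ip_{1j}-u_jp_{1i}$ for all $i<j$. So the matrix $X$ with rows $u$ and $(p_{1j})_j$ is a representation. If $\mm\supseteq I$, then no column of $X$ vanishes modulo $\mm$, by the choice of $u$. If $\mm\not\supseteq I$, then the rows of $X$ form a basis of $U_\mm$ by Lemma \ref{lem:local}(a), and no column vanishes modulo $\mm$ by (C1).

Finally, assume $\dim R\le1$, (C1) and (C2), and let $\mm\supseteq I$. By Remark \ref{rem:fibre}, the kernels of the coordinates are proper subspaces of $\overline U$, and $\dim\overline U\le2$. They do not cover $\overline U$. This is clear if $\dim\overline U=1$ or $R/\mm$ is infinite, and otherwise it is (C2). So some element of $U$ has no coordinate in $\mm$. Since $\dim R/I\le0$, facts (i) and (ii) of Section \ref{sec:avoid} provide a single $u$ that works for all $\mm\supseteq I$. The other implication is Proposition \ref{prop:nec}.
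\end{proof}

\begin{examp}
Over $\ZZ[t]$, consider the triangle $p_{12}=p_{23}=3$, $p_{13}=3t$. Here $I=(3)$ and $U=\{u\mid u_1+u_3=tu_2\}$. Condition (C1) holds, and (C2) is void since $|\PP^1(\FF_3)|>3$. But the equation $u_1+u_3=tu_2$ has no solution in units of $\FF_3[t]$. So there is no unimodular representation.
\end{examp}

\section{Optimality of the assumptions}\label{sec:opt}

We begin with the bound on the dimension. The obstruction is topological.

\begin{propo}\label{prop:sharp}
For every $k\ge2$ there is a specialization of $\AC_{k,k+1}$ over $\QQ[t_1,\ldots,t_k]$, with all $p_J$ nonzero and $I=(t_k)$, which satisfies \textup{(C1)} and \textup{(C2)} but has no unimodular representation.
\end{propo}
\begin{proof}
Let $\rho:=t_1^2+\cdots+t_{k-1}^2$ and
\[ z:=\bigl(2\rho-1,\ (1-\rho)t_1,\ \ldots,\ (1-\rho)t_{k-1}\bigr)^{T}. \]
This vector is unimodular because $(2\rho-1)^2+4\rho(1-\rho)=1$. Let the $p_J$ be $t_k$ times the maximal minors of $Y:=(e_1\cdots e_k\ z)$. The rows of $Y$ lie in $U$, so (C1) holds. Condition (C2) is void since all residue fields are infinite.

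Suppose that $X$ is a unimodular representation. Then $X=MY$, where $M$ consists of the first $k$ columns of $X$ and $\det M=t_k$. We evaluate these matrices on the ball
\[ D:=\{t\in\RR^k\mid t_k=0,\ \rho\le1\}. \]
On $D$ the determinant of $M$ vanishes, but its derivative with respect to $t_k$ does not. So $M$ has rank exactly $k-1$ at each point of $D$. Its kernel is a real line bundle on a ball, and therefore has a continuous nowhere vanishing section $v$. The columns $Me_1$ and $Mz$ of $X$ vanish nowhere. Hence at no point of $D$ is $v$ proportional to $e_1$ or to $z$.

Glue two copies of $D$ along their boundaries to form a sphere $\mathbb S$ of dimension $k-1$. We have $z=e_1$ on $\partial D$. So there is a continuous map $w:\mathbb S\to\RR^k\setminus\{0\}$ that equals $z$ on the first copy and $e_1$ on the second. Let $\tilde v$ be the map that equals $v$ on both copies. The straight line homotopy from $w$ to $\tilde v$ avoids $0$, and $\tilde v$ factors through $D$. Thus $w/\|w\|$ has degree zero. On the other hand, $w/\|w\|$ takes the value $-e_1$ only at the centre of the first copy, where it is a local diffeomorphism. So its degree is $\pm1$, a contradiction.
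\end{proof}

\begin{propo}\label{prop:free}
Let $R$ be a domain with $\dim R<k$. Assume that every specialization of rank $k$ with $I=R$ that satisfies \textup{(C1)} and \textup{(C2)} has a representation. Then $R$ has property $(\mathrm F_k)$.
\end{propo}
\begin{proof}
Let $F$ be projective of rank $k$, and fix an isomorphism $\bigwedge^kF\cong R$. By Proposition \ref{prop:avoid} with $n=1$ and $W_1=0$, we have $F=Rx\oplus F'$ for a unimodular $x$. So $F$ has unimodular generators $x_1,\ldots,x_n$, namely $x$ and the $x+g$, where $g$ runs through generators of $F'$. Their determinants form a specialization with $I=R$. Its row module $U$ is the image of the split injection $F^*\to R^n$. Thus (C1) holds, and (C2) is void. By Lemma \ref{lem:local}(a), the rows of a representation form a basis of $U\cong F^*$. Hence $F$ is free.
\end{proof}

The following construction raises the rank and enforces (C1).

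\begin{lemma}\label{lem:cone}
Let $q$ be a specialization of $\AC_{k_0,n_0}$ with row module $U_0$, and let $c\ge1$. In $R^{n_0+c}$ put $r_1:=e_1+\cdots+e_{n_0+1}$ and $r_s:=e_{n_0+s}$ for $2\le s\le c$. Then
\[ q^{(c)}:=q\wedge r_1\wedge\cdots\wedge r_c \]
is a specialization of $\AC_{k_0+c,n_0+c}$ with row module $U_0\oplus Rr_1\oplus\cdots\oplus Rr_c$. It satisfies \textup{(C1)}, and every coordinate of $q$ is a coordinate of $q^{(c)}$. If $q$ has a representation, then $q^{(c)}$ has a unimodular representation.
\end{lemma}
\begin{proof}
For a vector in the space belonging to $q^{(c)}$, the coefficients of $r_1,\ldots,r_c$ are its last $c$ coordinates. This gives the row module. The coordinate of $q^{(c)}$ at $J\cup\{n_0+1,\ldots,n_0+c\}$ is $q_J$. Each column of the matrix with rows $r_1,\ldots,r_c$ contains an entry $1$. So (C1) holds, and appending these rows to a representation of $q$, padded with zeros, gives a unimodular representation of $q^{(c)}$.
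\end{proof}

\begin{theor}\label{thm:class}
For a noetherian domain $R$ and $k\ge3$, the following are equivalent.
\begin{enumerate}
\item[(a)] For all $n$, a specialization of $\AC_{k,n}$ over $R$ has a unimodular representation if and only if it satisfies \textup{(C1)} and \textup{(C2)}.
\item[(b)] $R$ is regular of dimension at most two and has property $(\mathrm F_k)$.
\end{enumerate}
\end{theor}
\begin{proof}
If (b) holds, then $U$ is projective by Lemma \ref{lem:proj}(b), and $\dim R/I\le1\le k-2$. So (a) follows from Theorem \ref{thm:main}.

Assume (a). By Proposition \ref{prop:free} it suffices to show that $R_\mm$ is regular of dimension at most two for every maximal ideal $\mm$. Suppose that this fails for some $\mm$, and put $\nn:=\mm R_\mm$. We construct a specialization $q$ of $\AC_{2,n_0}$, $n_0\le4$, such that
\begin{equation}\label{eq:bad}
\text{all coordinates of elements of $U_0$ lie in $\mm$, and some $q_J$ is not in $\nn^2$.}
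\end{equation}

If $\dim_{R/\mm}\nn/\nn^2\ge3$, we use the standard example from the theory of outer products. Choose $f_1,f_2,f_3\in\mm$ which are linearly independent in $\nn/\nn^2$, and let $(q_{23},q_{13},q_{12}):=(f_1,-f_2,f_3)$. Then $U_0=\{u\mid \sum f_iu_i=0\}$, and \eqref{eq:bad} holds.

Otherwise $R_\mm$ has embedding dimension at most two and is not regular. So it has dimension one, and $\nn$ is not principal. For $0\ne a\in\nn$, the ideal $\nn$ is an associated prime of $R_\mm/aR_\mm$. Hence there is an $\alpha\in K\setminus R_\mm$ with $\alpha\nn\subseteq R_\mm$. As $\nn$ is not principal, we even have $\alpha\nn\subseteq\nn$. Choose $d\in\nn\setminus\nn^2$. After multiplying $d$ by an element of $R\setminus\mm$ we have $d,d\alpha,d\alpha^2\in R$, so that
\[ q:=d\,(1,\alpha,0,0)\wedge(0,0,1,\alpha) \]
is a specialization with $q_{13}=d$. The elements of $U_0$ have the form $(a,a\alpha,b,b\alpha)$. Here $a,b\in\nn$ because $\alpha\notin R_\mm$, and then $a\alpha,b\alpha\in\nn$. Again \eqref{eq:bad} holds.

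Now let $p:=q^{(k-2)}$. It satisfies (C1), and (C2) is void because $n\le k+2<2^k-1$. By (a) it has a representation $X$. By \eqref{eq:bad} and Lemma \ref{lem:cone}, $X$ has rank at most $k-2$ modulo $\mm$, so all its maximal minors lie in $\nn^2$. But the $q_J$ are among these minors, a contradiction.
\end{proof}

\section{Undecidability}\label{sec:undec}

We now encode Diophantine equations in specializations over a polynomial ring in three variables.

\begin{lemma}\label{lem:encode}
Let $B$ be a principal ideal domain and $R=B[z_1,z_2,z_3]$. Let $E\in B^{r\times r}$, and let $\Sigma\subseteq B^{r\times r}$ be a submodule with given generators. There are $k_0,n_0$, independent of $E$, and an explicit specialization $q$ of $\AC_{k_0,n_0}$ over $R$ such that for each $c\ge1$ the following are equivalent.
\begin{enumerate}
\item[(a)] $E+\Sigma$ contains a matrix $(\xi_i\eta_j)_{i,j}$ with $\xi,\eta\in B^r$.
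\item[(b)] $q^{(c)}$ has a unimodular representation.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: a sum of two products.}
We identify a matrix $T$ with the polynomial $\sum T_{ij}y_iy_j'$ in variables $y_1,\ldots,y_r,y_1',\ldots,y_r'$. Put
\[ W_1:=B+\sum_iBy_i,\qquad W_2:=B+\sum_jBy'_j+\Sigma,\qquad\varepsilon:=1+E. \]
We claim that (a) is equivalent to the solvability of
\begin{equation}\label{eq:two}
a_1b_1+a_2b_2=\varepsilon,\qquad a_1,a_2\in W_1,\quad b_1,b_2\in W_2.
\end{equation}
If $(\xi_i\eta_j)=E+\sigma$ with $\sigma\in\Sigma$, then $(a_1,a_2)=(1,\sum\xi_iy_i)$ and $(b_1,b_2)=(1-\sigma,\sum\eta_jy'_j)$ solve \eqref{eq:two}. Conversely, write a solution as
\[ (a_1,a_2)=\alpha+\sum_i\alpha_iy_i,\qquad (b_1,b_2)=\beta+\sum_j\beta_jy'_j+\sigma, \]
with $\alpha,\alpha_i,\beta,\beta_j\in B^2$ and $\sigma\in\Sigma\oplus\Sigma$. Comparing the parts of bidegree $(0,0)$, $(1,0)$ and $(1,1)$ in $(y,y')$ gives
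\[ \alpha\cdot\beta=1,\qquad\alpha_i\cdot\beta=0,\qquad(\alpha_i\cdot\beta_j)_{i,j}=E-\alpha\cdot\sigma\in E+\Sigma. \]
As $\beta$ is unimodular, the vectors in $B^2$ orthogonal to it are the multiples of a single vector $\beta^\perp$. So $\alpha_i=\xi_i\beta^\perp$ with $\xi_i\in B$, and (a) holds with $\eta_j:=\beta^\perp\cdot\beta_j$.

Both sides of \eqref{eq:two} have degree at most two in each variable. On such polynomials the substitution $y_i\mapsto z_1^{3^{i}}$, $y'_j\mapsto z_1^{3^{r+j}}$ is injective. We apply it and then homogenize with $z_2$, bringing the elements of $W_1$ and $W_2$ to degree $d:=3^{2r+1}$ and $\varepsilon$ to degree $2d$. This does not affect the solvability of \eqref{eq:two}. From now on, $W_1$ and $W_2$ are $B$-modules of forms of degree $d$ in $R$, and $\varepsilon$ is a nonzero form of degree $2d$.

\emph{Step 2: a determinant.}
Let $f\in R^{N_1}$ be the vector whose entries are the generators of $W_1$ followed by $z_1^{d+1},z_2^{d+1},z_3^{d+1}$. Define $g\in R^{N_2}$ in the same way from $W_2$. For $c\ge0$ put $N:=N_1+N_2+c$, and view $f$ and $g$ as elements of the first and second summand of $R^N=R^{N_1}\oplus R^{N_2}\oplus R^c$. We claim that for each $c\ge0$, equation \eqref{eq:two} is solvable if and only if
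\begin{equation}\label{eq:det}
\det(f,g,v_1,\ldots,v_{N-2})=\varepsilon,\qquad v_1,\ldots,v_{N-2}\in R^N,
\end{equation}
is solvable.

Consider the alternating bilinear forms $\det(\,\cdot\,,\,\cdot\,,v_1,\ldots,v_{N-2})$ with $v_i\in B^N$, and the forms $\lambda\wedge\mu$ with linear forms $\lambda,\mu$ on $B^N$. These two sets of forms coincide: by the Smith normal form, each consists of the multiples of the forms $h_1\wedge h_2$, where $h_1,h_2$ belong to a basis of $(B^N)^*$.

Let $f^0,g^0$ be the parts of degree $d$ of $f,g$. If \eqref{eq:det} holds, then its part of degree $2d$ reads
\[ \varepsilon=\det\bigl(f^0,g^0,v_1(0),\ldots,v_{N-2}(0)\bigr)=\lambda(f^0)\mu(g^0)-\mu(f^0)\lambda(g^0) \]
for suitable $\lambda,\mu$. This is a solution of \eqref{eq:two}. Conversely, let a solution of \eqref{eq:two} be given. Since $f$ and $g$ occupy disjoint sets of coordinates, there are linear forms $\lambda,\mu$ with coefficients in $B$ such that
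\[ \lambda(f)=a_1,\qquad\mu(f)=a_2,\qquad\mu(g)=b_1,\qquad\lambda(g)=-b_2. \]
Then $(\lambda\wedge\mu)(f,g)=\varepsilon$, so \eqref{eq:det} has a solution with all $v_i\in B^N$.

\emph{Step 3: the specialization.}
Let $k_0:=N_1+N_2-2$ and $n_0:=\binom{N_1}{2}+\binom{N_2}{2}$. The map
\[ \Phi:K^{N_1}\oplus K^{N_2}\to{\textstyle\bigwedge^2}K^{N_1}\oplus{\textstyle\bigwedge^2}K^{N_2}=K^{n_0},\qquad(v,v')\mapsto(f\wedge v,\,g\wedge v') \]
has kernel $Kf\oplus Kg$, so its image $V_0$ has dimension $k_0$. The entries of $f$ include a regular sequence of length three. Hence the Koszul complex $(\bigwedge^\bullet R^{N_1},f\wedge\cdot)$ is exact in degrees less than three \cite[Thm.\ 17.4]{Ei}, and the same holds for $g$. Exactness in degree two gives
\begin{equation}\label{eq:sat}
V_0\cap R^{n_0}=\Phi(R^{N_1}\oplus R^{N_2}).
\end{equation}
There is a unique nonzero $\omega\in\bigwedge^{k_0}V_0$ such that
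\[ \Phi(v_1)\wedge\cdots\wedge\Phi(v_{k_0})=\det(f,g,v_1,\ldots,v_{k_0})\,\omega \]
for all $v_i$, because both sides are nonzero alternating maps of top degree on the quotient by $Kf\oplus Kg$. Inserting standard basis vectors shows that $f_ig_j\omega$ has coordinates in $R$ for all $i,j$. In particular this holds for $z_1^{2d+2}\omega$ and $z_2^{2d+2}\omega$, and so for $\omega$, as $R$ is factorial. Therefore
\[ q:=\varepsilon\omega \]
is a specialization with row module \eqref{eq:sat}.

Put $q^{(0)}:=q$. For $c\ge1$, extend $\Phi$ to $K^N$ by sending the last $c$ basis vectors to the vectors $r_1,\ldots,r_c$ of Lemma \ref{lem:cone}. For all $c\ge 0$, the row module of $q^{(c)}$ is then $\Phi(R^N)$, and
\[ \Phi(v_1)\wedge\cdots\wedge\Phi(v_{N-2})=\det(f,g,v_1,\ldots,v_{N-2})\,\varepsilon^{-1}q^{(c)}. \]
So $q^{(c)}$ has a representation if and only if \eqref{eq:det} is solvable, and by Steps 1 and 2 this is equivalent to (a). In particular (b) implies (a). Conversely, if (a) holds, then $q=q^{(0)}$ has a representation, and (b) follows from Lemma \ref{lem:cone}.
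\end{proof}

\begin{theor}\label{thm:undec}
There are $k_0,n_0$ such that for every $k>k_0$ and $n=n_0+k-k_0$, no algorithm decides whether a given specialization of $\AC_{k,n}$ over $\ZZ[z_1,z_2,z_3]$ has a unimodular representation.
\end{theor}
\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Da}, there is a finite system of polynomial equations over $\ZZ$ in unknowns $w_1,\ldots,w_s$ for which it is undecidable, given $\nu\in\ZZ$, whether there is an integer solution with $w_1=\nu$. After introducing further unknowns we may assume that all equations have degree at most two.

We form a linear system for a matrix $T=(T_{ij})_{0\le i,j\le s}$. In the given equations we replace $w_iw_j$ by $T_{ij}$ and $w_i$ by $T_{i0}$, and we add the equations
\[ T_{00}=1,\qquad T_{0i}=T_{i0}\quad(1\le i\le s),\qquad T_{10}=\nu. \]
A solution $w$ with $w_1=\nu$ gives the solution $T=(\xi_i\eta_j)$ with $\xi=\eta=(1,w_1,\ldots,w_s)$. Conversely, if $T=(\xi_i\eta_j)$ solves the linear system, then $T_{i0}T_{j0}=T_{i0}T_{0j}=T_{ij}T_{00}=T_{ij}$. So $w_i:=T_{i0}$ is a solution of the given equations with $w_1=\nu$.

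Let $\Sigma$ be the module of integer solutions of the associated homogeneous system; it does not depend on $\nu$. Given $\nu$, we can decide whether the linear system has an integer solution. If it has none, then there is no $w$. Otherwise we compute a solution $E$, and then the specialization $q^{(k-k_0)}$ of Lemma \ref{lem:encode} with $B=\ZZ$ and $r=s+1$. It has a unimodular representation if and only if $w$ exists.
\end{proof}

\begin{remar}
The same reduction applies to $B=\QQ(x)$, over which the solvability of Diophantine equations is undecidable by a theorem of Denef \cite{De}. So if $k$ and $n$ are part of the input, the problem is undecidable over $\QQ(x)[z_1,z_2,z_3]$. This ring is regular of dimension three and has property $(\mathrm F_k)$ for all $k$. It misses the class of rings in Theorem \ref{thm:class} only by one dimension.
\end{remar}

\section{Subpolygons in $\SL_k$-friezes over rings}\label{sec:frieze}

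The friezes in \cite{Cu} have positive integer entries. Over a general domain there is no notion of positivity, and in the following definition we also allow entries to vanish.

\begin{defin}
An \df{$\SL_k$-frieze pattern over $R$} is a specialization $\hat p$ of some $\AC_{k,\ell}$ over $R$ such that $\hat p_J=1$ for every set $J$ of $k$ cyclically consecutive indices. A specialization $p$ of $\AC_{k,n}$ is a \df{subpolygon} of $\hat p$ if there is an increasing injection $\iota:\{1,\ldots,n\}\to\{1,\ldots,\ell\}$ with $p_J=\hat p_{\iota(J)}$ for all $J$.
\end{defin}

We write $\EL_k(R)$ for the subgroup of $\SL_k(R)$ generated by the elementary matrices.

\begin{propo}\label{prop:frieze}
Every subpolygon of an $\SL_k$-frieze pattern over $R$ has a unimodular representation. The converse holds if $\EL_k(R)$ acts transitively on the unimodular vectors in $R^k$.
\end{propo}
\begin{proof}
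Since $\hat p_{\{1,\ldots,k\}}=1$, a frieze pattern has a representation over $R$ that begins with the identity matrix. Each column occurs in a minor equal to $1$, and is therefore unimodular. This proves the first claim.

For the converse, let $\sigma\in\SL_k(R)$ be the matrix with
\[ (y_1\cdots y_k)\,\sigma=(y_2\ \cdots\ y_k\ \ (-1)^{k-1}y_1), \]
so that $\sigma^k=(-1)^{k-1}$. Call $\tau\sigma$ a \emph{step} if right multiplication by $\tau$ adds a linear combination of the other columns to the first one. The monoid generated by the steps contains $\sigma$ and $\sigma^{-1}=\sigma^{2k-1}$. Hence it contains all $\tau$ and their conjugates under powers of $\sigma$, and therefore $\EL_k(R)$.

Let $(x_1\cdots x_n)$ be a unimodular representation of $p$. Choose $g_j\in\EL_k(R)$ with first column $x_j$, and put $g_{n+1}:=g_1\sigma^k$. Write each $g_j^{-1}g_{j+1}$ as a nonempty product of steps, using $\sigma^{2k}=1$ if necessary. Multiplication by a step removes the first column of a matrix and appends a new one. Starting from $g_1$, we thus obtain vectors $y_1,\ldots,y_{\ell+k}$ such that any $k$ consecutive ones have determinant $1$ and $y_{\ell+i}=(-1)^{k-1}y_i$ for $1\le i\le k$. The vectors $x_1,\ldots,x_n$ occur in this order among $y_1,\ldots,y_\ell$. A minor of $(y_1\cdots y_\ell)$ on the first $s$ and the last $k-s$ columns equals $(-1)^{s(k-s)+s(k-1)}=1$. So this matrix represents a frieze pattern with subpolygon $p$.
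\end{proof}

\begin{corol}
Let $k\ge3$, and let $p$ be a specialization of $\AC_{k,n}$ over $R$. Assume one of the following.
\begin{enumerate}
\item[(a)] $R$ is a Dedekind domain, $\ZZ[t]$, or a polynomial ring in two variables over a field.
\item[(b)] $R$ is a polynomial ring over $\ZZ$ or over a field, $\dim R<k$, and $I$ is principal.
\end{enumerate}
Then $p$ is a subpolygon of an $\SL_k$-frieze pattern over $R$ if and only if it satisfies \textup{(C1)} and \textup{(C2)}.
\end{corol}
\begin{proof}
By Corollary \ref{cor:inv}, Theorem \ref{thm:class} and Proposition \ref{prop:frieze}, we only need the transitivity of $\EL_k(R)$. By a theorem of Bass \cite{Ba} it holds for noetherian rings with $k\ge\dim R+2$, and so for Dedekind domains. Over a polynomial ring over $\ZZ$ or a field, every unimodular vector is a column of a matrix in $\SL_k(R)$ by the theorem of Quillen and Suslin. Moreover $\SL_k(R)=\EL_k(R)$ for $k\ge3$ by a theorem of Suslin \cite{Su}; see also \cite[Ch.\ V and VI]{Lam}.
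\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} H.~Bass, \emph{$K$-theory and stable algebra}, Publ. Math. IH\'ES \textbf{22} (1964), 5--60.

\bibitem{CLQ} T.~Coquand, H.~Lombardi, and C.~Quitt\'e, \emph{Heitmann dimension of distributive lattices and commutative rings}, arXiv:2312.00684.

\bibitem{Cu} M.~Cuntz, \emph{Grassmannians over rings and subpolygons}, arXiv:2207.09359.

\bibitem{CH} M.~Cuntz and T.~Holm, \emph{Subpolygons in Conway--Coxeter frieze patterns}, arXiv:2003.14208.

\bibitem{CHJ} M.~Cuntz, T.~Holm, and P.~J\o rgensen, \emph{Frieze patterns with coefficients}, arXiv:1909.02332.

\bibitem{Da} M.~Davis, \emph{Hilbert's tenth problem is unsolvable}, Amer. Math. Monthly \textbf{80} (1973), 233--269.

\bibitem{De} J.~Denef, \emph{The Diophantine problem for polynomial rings and fields of rational functions}, Trans. Amer. Math. Soc. \textbf{242} (1978), 391--399.

\bibitem{Ei} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

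\bibitem{GLL} O.~Gabber, Q.~Liu, and D.~Lorenzini, \emph{Hypersurfaces in projective schemes and a moving lemma}, Duke Math. J. \textbf{164} (2015), 1187--1270.

\bibitem{He} R.~Heitmann, \emph{Generating non-Noetherian modules efficiently}, Michigan Math. J. \textbf{31} (1984), 167--180.

\bibitem{Lam} T.~Y.~Lam, \emph{Serre's problem on projective modules}, Springer, 2006.

\bibitem{Li} D.~Lissner, \emph{Outer product rings}, Trans. Amer. Math. Soc. \textbf{116} (1965), 526--535.

\bibitem{LG} D.~Lissner and A.~Geramita, \emph{Towber rings}, J. Algebra \textbf{15} (1970), 13--40.

\bibitem{Su} A.~A.~Suslin, \emph{On the structure of the special linear group over polynomial rings}, Math. USSR Izv. \textbf{11} (1977), 221--238.

\bibitem{To} J.~Towber, \emph{Complete reducibility in exterior algebras over free modules}, J. Algebra \textbf{10} (1968), 299--309.

\end{thebibliography}

\end{document}
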